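# The exact range of optimality of subset selection: locally private distribution estimation under $\ell_u$ loss for all $u>0$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ye and Barg found the exact asymptotic minimax risk for estimating a distribution on $k$ symbols under $\varepsilon$-local differential privacy, for $\ell_u^u$ loss with $1\le u\le2$ and one non-interactive channel. We determine it for every $u>0$, both for non-interactive and for fully interactive protocols. Without interaction, the Ye–Barg formula is exact if and only if $u$ is at most a threshold. For fixed $\varepsilon$ and large $k$, this threshold is $\log k/\log\cosh(\varepsilon/2)+o(1)$. Subset selection attains the formula in this asymptotic range, but needs a nonlinear estimator. For $200/k\le\varepsilon\le1/2$, two rounds of interaction extend the range to all $u\le k/(40\varepsilon^2)$, and this order is optimal when the best subset size is unique.

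## 1. Setting and previous results

Users $t=1,\dots,n$ hold independent samples $X_t\sim p$, where $p$ lies in the simplex $\Delta_k$ and $k\ge2$. The loss is $\sum_i|\hat p_i-p_i|^u$. Throughout, $U$ is the uniform distribution and
$$s=u/2,\qquad a=\frac1{e^\varepsilon-1},\qquad C_u=E|N(0,1)|^u,\qquad h(S)=\sum_{i\in S}h_i .$$

A *protocol* produces a transcript $Z$ whose density given $x_1,\dots,x_n$ has the form
$$\prod_t f_t(z,x_t),\qquad 0<f_t(z,x)\le e^\varepsilon f_t(z,x').$$
This includes all fully interactive protocols with public coins whose transcript is $\varepsilon$-private in each input: $f_t$ collects the factors for the messages of user $t$.

A protocol is *non-interactive* if $Z=(R,Y_1,\dots,Y_n)$, where $R$ is public randomness and the $Y_t$ are generated independently from the $X_t$ by $\varepsilon$-private channels that may depend on $t,n,R$. Let $R_n^{\rm int}$ and $R_n^{\rm ni}$ be the minimax risks over the two classes.

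*Subset selection* $\mathrm{SS}_D$ [1, 2] maps $x$ to a $D$-subset $S$ with probability proportional to $a+1_S(x)$. Put
$$M_D=\frac{(k-1)^2(a+D/k)^2}{D(k-D)},\qquad M=\min_{1\le D<k}M_D .$$
Let $\mathcal D$ be the set of minimizers and fix $d\in\mathcal D$. Then $d\le k/2$, and $d$ is the floor or ceiling of $k/(e^\varepsilon+1)$.

**Best previous results.** Ye and Barg [3] considered one fixed channel applied to all users. They proved that for $1\le u\le2$ the optimal worst-case risk is
$$(1+o(1))\,kC_u(M/n)^{u/2},\tag{YB}$$
attained by $\mathrm{SS}_d$ with a linear estimator. Their lower bound holds for $u\ge1$ and their upper bound for $u\le2$.

Later work attained the same constant with less communication [4] and characterized the optimal schemes [5]. Pan [6] proved a finite-sample version for unbiased estimators at $u=2$. Nam, Park and Lee [7] reduced general non-interactive problems to a polytope of channels.

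For interactive protocols, lower bounds are known up to constant factors [8, 9, 10]. Steinberger [11] proved a local asymptotic minimax theorem for sequentially interactive protocols and identified the optimal variance for a scalar parameter.

To my knowledge, the exact constant was not known for any $u>2$ on general alphabets, with or without interaction.

## 2. New results

Let $H=\{h\in\mathbb R^k:\sum_i h_i=0\}$ and
$$\mathcal W=\Big\{(w_S)_{S\subseteq[k]}:\ w_S\ge0,\ \ \sum_Sw_S\,(a+1_S(x))=1\text{ for all }x\Big\}.$$
Each $w\in\mathcal W$ defines the $\varepsilon$-private channel $Q(S|x)=w_S(a+1_S(x))$. Write $w^D$ for $\mathrm{SS}_D$. The Fisher information of $w$ is the quadratic form
$$I_{w,p}(h)=\sum_S \frac{w_S\,h(S)^2}{a+p(S)},\qquad h\in H.$$
For a positive semidefinite form $J$ on $H$, define
$$\frac1{V_i(J)}=\inf\{J(h):h\in H,\ h_i=1\},\qquad \Phi(J)=\sum_iV_i(J)^{s},\qquad F_u(w,p)=\Phi(I_{w,p}).$$
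If $J$ is nonsingular, $V_i(J)$ is the variance of coordinate $i$ of a Gaussian vector on $H$ with precision $J$.

**Theorem 1 (exact constants).** For all $k\ge2$, $\varepsilon>0$ and $u>0$,
$$\lim_n n^{s}R_n^{\rm ni}=C_uK_u^{\rm ni},\qquad K_u^{\rm ni}=\min_{w\in\mathcal W}\max_{p\in\Delta_k}F_u(w,p),$$
$$\lim_n n^{s}R_n^{\rm int}=C_uK_u^{\rm int},\qquad K_u^{\rm int}=\max_{p\in\Delta_k}\min_{w\in\mathcal W}F_u(w,p).$$
The first limit is attained by a mixture of subset selection channels, and the second with two rounds. For a fixed $w$ with nonsingular information, the optimal constant is $C_u\max_pF_u(w,p)$. Moreover $K_u^{\rm ni}\ge K_u^{\rm int}\ge kM^s$.

For either class, $(K_u/k)^{1/s}$ is nondecreasing in $u$ and $K_u^{1/s}$ is nonincreasing, so $K_u$ is continuous. Hence there are thresholds $u_{\rm ni}\le u_{\rm int}$ such that (YB) is the minimax risk of the class if and only if $u$ is at most its threshold. A protocol that attains (YB) is optimal among all fully interactive protocols.

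Our main results locate these thresholds. Put
$$\theta=1-\frac{2d}k,\qquad \rho=\frac{k^2}{4d(k-d)}=\frac1{1-\theta^2},\qquad \rho_*=\max_{0\le x\le1}\min_{D\in\mathcal D}\frac{v_D(x)}M,$$
where $v_D$ is the explicit quadratic (5) below.

**Theorem 2 (non-interactive threshold).**

(a) $\mathrm{SS}_d$ with the linear estimator attains (YB) for $0<u\le u_0$, where $u_0>2$ is given in (12). This estimator does not attain (YB) if $(u-1)\theta^2>1$.

(b) $\mathrm{SS}_d$ with a suitable estimator attains (YB) whenever $\rho^{u/2}\le k/20$. If $d=k/2$, it does so for all $u$.

(c) No non-interactive protocol attains (YB) if $\rho_*^{u/2}\ge k$. Here $\rho_*>1$ unless $k/2\in\mathcal D$. Also, $\rho_*=\rho$ if $\mathcal D=\{d\}$ and $d\ge k/(e^\varepsilon+1)$.

(d) For fixed $\varepsilon$ and $k\to\infty$,
$$u_{\rm ni}=\frac{\log k}{\log\cosh(\varepsilon/2)}+o(1).$$

For example, take $k=1000$ and $\varepsilon=1$, so that $d=269$. Then (YB) is exact for all $0<u\le32$, although the estimator of [3] is suboptimal for $u\ge6$. For $u\ge58$, no non-interactive protocol attains (YB).

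**Theorem 3 (interactive threshold).**

(a) If $200/k\le\varepsilon\le1/2$, then $u_{\rm int}\ge k/(40\varepsilon^2)$. Moreover, for every $u>0$,
$$kM^{s}\le K_u^{\rm int}\le k\,(M+1100/k^2)^{s}.$$

(b) For any $\varepsilon$, if $\mathcal D=\{d\}$ and $d<k/2$, then $u_{\rm int}\le2+(k-1)/(\rho-1)$. In the range of (a), this is at most $5k/\varepsilon^2$.

**Theorem 4 (large exponents).** Fix any $\varepsilon>0$, and let $k\to\infty$ with $u/\log k\to\infty$. Then
$$\limsup\,(K_u^{\rm int})^{1/s}<\lim\,(K_u^{\rm ni})^{1/s}=\tfrac14\coth^2\tfrac\varepsilon4<\coth^2\tfrac\varepsilon2=\lim\big(\max_pF_u(w^d,p)\big)^{1/s}.$$
In this regime $\mathrm{SS}_d$ is therefore suboptimal with every estimator, and interaction strictly helps.

Theorem 1 adapts the Hájek–Le Cam method, the transcript factorization used in [8], and the two-stage design used in [11]. Theorems 2 and 3 rest on two new ingredients. One is a quadratic correction to the subset selection estimator (Lemma 7). The other is a channel whose information is exactly isotropic at a prescribed $p$ (Lemma 10).

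## 3. Preliminaries

The function $1/V_i$ is an infimum of linear functions of $J$. So $\Phi$ is convex, lower semicontinuous and nonincreasing, for every $s>0$. Also
$$I_{w,p'}\preceq(1+\|p-p'\|_1/a)\,I_{w,p}.\tag{1}$$
Thus $F_u$ depends continuously on $p$, in ratio and uniformly in $w$. In particular, the extrema in Theorem 1 are attained.

The first lemma is the staircase reduction of [12], in the form we need.

**Lemma 5.** For every $\varepsilon$-private channel there is $w\in\mathcal W$ such that, at every $p$, the Fisher information of the channel is at most $I_{w,p}$.

*Proof.* Write the density as $f(z,x)=m(z)(a+y_x(z))$, with $m=\min_xf/a$ and $y\in[0,1]^k$. Put $m_S=m\prod_{x\in S}y_x\prod_{x\notin S}(1-y_x)$. Then $f=\sum_Sm_S(a+1_S)$, so $w_S=\int m_S$ defines a point of $\mathcal W$. By Cauchy–Schwarz, for $h\in H$,
$$\frac{\langle f,h\rangle^2}{\langle f,p\rangle}\le\sum_S \frac{m_S\,h(S)^2}{a+p(S)}.$$
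Integrate over $z$. ∎

**Lemma 6.** Suppose that, under $w$, the function $g(S)$ is unbiased for the $i$th coordinate on all of $\Delta_k$. Then $V_i(I_{w,p})\le\operatorname{Var}_pg$. If $I_{w,p}$ is nonsingular, some such $g$ gives equality at $p$.

*Proof.* For $h\in H$ we have $\sum_Sw_Sh(S)=0$, and unbiasedness gives $h_i=\sum_Sw_Sh(S)(g(S)-p_i)$. Cauchy–Schwarz yields the inequality. For equality, choose $h^*\in H$ with $I_{w,p}(h^*,h)=h_i$ for all $h\in H$, and take $g(S)=p_i+h^*(S)/(a+p(S))$. ∎

**The uniform distribution.** Set $M_0=M_k=\infty$. As in [3],
$$\operatorname{tr}I_{w,U}=\sum_iI_{w,U}(e_i-U)=\frac{(k-1)^2}k\sum_S\frac{w_S(a+|S|/k)}{M_{|S|}}\le\frac{(k-1)^2}{kM}.\tag{2}$$
Equality holds exactly when $w$ is supported on sizes in $\mathcal D$. Since $1/V_i\le(\frac k{k-1})^2I_{w,U}(e_i-U)$, Jensen's inequality gives
$$F_u(w,U)\ge kM^s,\tag{3}$$
and equality requires equality in (2).

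**Moments.** Let $S$ be a uniform $D$-subset of an $N$-set, and let $x,y,z$ have zero sum. Expanding in inclusion probabilities gives $E\,x(S)=0$ and
$$E\,x(S)y(S)=\frac{D(N-D)}{N(N-1)}\langle x,y\rangle,\qquad E\,x(S)y(S)z(S)=\frac{D(N-D)(N-2D)}{N(N-1)(N-2)}\sum_jx_jy_jz_j.\tag{4}$$

**The linear estimator.** Put $\beta=D/k$, $b_D=a+\beta$ and $c_D=\frac{D(k-D)}{k(k-1)}$. Write $q=p-U$. The output of $\mathrm{SS}_D$ has density $1+q(S)/b_D$ relative to a uniform $D$-set. Hence $P_p(i\in S)=\pi_D(p_i)\in(0,1)$, where
$$\pi_D(x)=\beta+\frac{c_D}{b_D}\Big(x-\frac1k\Big).$$
The linear estimator of [3] averages $g_i^{\rm lin}(S)=\frac1k+\frac{b_D}{c_D}(1_S(i)-\beta)$. This function is unbiased and has variance $v_D(p_i)$, where
$$v_D(x)=\frac{b_D^2}{c_D^2}\,\pi_D(x)(1-\pi_D(x))=\Big(\frac{k-1}k\Big)^2\Big(\frac{b_D}{1-\beta}+y\Big)\Big(\frac{b_D}\beta-y\Big),\qquad y=\frac{kx-1}{k-1}.\tag{5}$$
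Note that $v_D(1/k)=M_D$.

**Symmetrization.** The function $w\mapsto\max_pF_u(w,p)$ is convex and permutation invariant. It therefore has an invariant minimizer, which is a mixture $w=\sum_{D=0}^k\lambda_Dw^D$ (compare [7]).

Let $h^\circ=(1,-\frac1{k-1},\dots,-\frac1{k-1})$ and $p^{x}=U+(x-\frac1k)h^\circ$. Along this line, the bit $1_S(1)$ is sufficient under $w^D$. So $I_{w^D,p^x}(h^\circ)=1/v_D(x)$, with the convention $v_0=v_k=\infty$. Every mixture therefore satisfies
$$V_1(I_{w,p^x})\ge\min_{D:\lambda_D>0}v_D(x).\tag{6}$$

## 4. Proof of Theorem 1

The last assertion follows from (3). It remains to prove the limits.

### Upper bounds

To each $p^0\in\Delta_k$ assign a channel. In the non-interactive case it is the fixed $w$. In the interactive case it is a minimizer of $F_u(\cdot,p^0)$. Let $K$ be the claimed constant divided by $C_u$, and let $\eta>0$.

Lemma 6 gives unbiased functions $g_1,\dots,g_k$ for this channel such that $\sum_i(\operatorname{Var}_pg_i)^s\le K+\eta$ on a neighborhood of $p^0$. Choose a finite subcover of $\Delta_k$. There is a radius such that every ball of that radius in $\Delta_k$ lies in one cover element.

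The first $\lceil\sqrt n\rceil$ users apply a fixed nonsingular channel ($w$ itself in the non-interactive case). This yields a uniformly consistent pilot estimate in $\Delta_k$. Select a cover element containing the ball around the pilot. It contains $p$ with probability $1-o(1)$, uniformly in $p$. The other $N$ users apply its channel, and we average its functions $g_i$.

For each of the finitely many choices,
$$E_p\Big|N^{-1/2}\sum_t(g_i(S_t)-p_i)\Big|^u\to C_u(\operatorname{Var}_pg_i)^s\quad\text{uniformly in }p.\tag{7}$$
Indeed, the central limit theorem applies along any convergent sequence of distributions, and Hoeffding's inequality gives uniform integrability. The limits in (7) are bounded even when the pilot selects a wrong element. So $n^s$ times the risk is at most $C_u(K+\eta)+o(1)$. Let $\eta\to0$ slowly.

### Lower bounds

Take any protocols and estimators, with worst-case risks $R_n$. Pass to a subsequence realizing $\liminf n^sR_n$.

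*Step 1: mean information.* For each $p'$, the function $f_t(z,x)\prod_{t'\ne t}\langle f_{t'}(z),p'\rangle$ is the density of an $\varepsilon$-private channel in $x$. Lemma 5 and averaging over $t$ give $w_{n,p'}\in\mathcal W$ with
$$\frac1n\sum_tE_{p'}\frac{\langle f_t,h\rangle^2}{\langle f_t,p'\rangle^2}\le I_{w_{n,p'},p'}(h)\qquad(h\in H).\tag{8}$$
In the interactive case put $\mathcal W_0=\mathcal W$.

In the non-interactive case, the $t$th term is the information of the channel $x\mapsto(R,Y_t)$, which does not depend on $p'$. So we may take $w_{n,p'}=w_n$. Pass to a subsequence with $w_n\to w^\circ$, and put $\mathcal W_0=\{w^\circ\}$. For a fixed channel $w$, take $w^\circ=w$.

Now fix an interior point $p$. The set
$$\mathcal K=\{J:\ 0\preceq J\preceq I_{w,p}\text{ for some }w\in\mathcal W_0\}$$
is compact and convex.

*Step 2: limiting likelihood.* Let $\xi_t=f_t/\langle f_t,p\rangle\in[e^{-\varepsilon},e^\varepsilon]^k$. For $h\in H$ put
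$$A_n(h)=n^{-1/2}\sum_t\langle\xi_t,h\rangle,\qquad J_n(h)=n^{-1}\sum_t\langle\xi_t,h\rangle^2.$$
The likelihood ratio of $p+h/\sqrt n$ to $p$ is
$$L_n(h)=\prod_t\big(1+\langle\xi_t,h\rangle/\sqrt n\big)=\exp\big(A_n(h)-\tfrac12J_n(h)+O(n^{-1/2})\big),$$
uniformly over transcripts and bounded $h$.

Since $E_pL_n(h)=1$ and $J_n$ is bounded, $E_pe^{A_n(h)}$ is bounded in $n$ for every $h$. So $(A_n,J_n)$ is tight and $L_n(h)$ is bounded in $L^2$. Along a further subsequence, $(A_n,J_n)$ converges in law to some $(A,J)$. Put $L(h)=e^{A(h)-J(h)/2}$. Uniform integrability, (8) and (1) give
$$EL(h)=1,\qquad E[L(h)J]=\lim_nE_{p+h/\sqrt n}J_n\in\mathcal K.\tag{9}$$

*Step 3: Bayes risk.* Let $\varphi$ be the centered Gaussian density on $H$ with precision $\eta\,\mathrm{Id}$. Define
$$\Psi_B(A,J)=\sum_i\min_{y\in\mathbb R}\int_{\|h\|\le B}|y-h_i|^uL(h)\varphi(h)\,dh.$$
Averaging the risk over $\|h\|\le B$ gives $n^sR_n\ge(1-o(1))E_p\Psi_B(A_n,J_n)$. Since $\Psi_B$ is continuous and nonnegative, $\liminf n^sR_n\ge E\Psi_B(A,J)$. The integrals are continuous and coercive in $y$ and increase with $B$, so $\Psi_B\uparrow\Psi_\infty$.

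Let $\Lambda=\int L\varphi$. Then $L\varphi/\Lambda$ is a Gaussian density with precision $J+\eta\,\mathrm{Id}$. For every $u>0$, the $u$th absolute moment of a Gaussian is smallest about its mean, because centered intervals have the largest probability. Hence $\Psi_\infty=C_u\Lambda\,\Phi(J+\eta\,\mathrm{Id})$.

By (9), $E\Lambda=1$ and $E[\Lambda J]\in\mathcal K$. Monotone convergence and Jensen's inequality give
$$\liminf n^sR_n\ge C_u\min_{J\in\mathcal K}\Phi(J+\eta\,\mathrm{Id}).$$
Let $\eta\to0$, using compactness and lower semicontinuity. We obtain $\liminf n^sR_n\ge C_u\min_{w\in\mathcal W_0}F_u(w,p)$. Finally, take the supremum over interior $p$ and use (1). ∎

## 5. A better estimator for subset selection

Write $b=b_d$, $c=c_d$, $v=v_d$ and $V_i=V_i(I_{w^d,p})$. Put
$$\delta=\rho-1=\frac{(k-2d)^2}{4d(k-d)},\qquad \alpha=\frac{k-2d}{(k-1)b},\qquad \zeta_i=\alpha q_i.$$
Then
$$v(p_i)=M(1+\zeta_i)-q_i^2\le\rho M,\qquad \alpha^2M=4\delta,\qquad \sum_i\zeta_i=0,\qquad \zeta_i\ge-\frac\alpha k>-\frac1d.\tag{10}$$
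The next lemma shows that non-uniformity among the other coordinates reduces the variance of coordinate $i$.

**Lemma 7.** If $d\ge2$, then
$$V_i\le v(p_i)-\Big(1-\frac{4\rho}k\Big)\min_{t\in\mathbb R}\sum_{j\ne i}\frac{(q_j-t)^2}{1+\zeta_i+\zeta_j}.$$

*Proof.* Let $E$ denote expectation over a uniform $d$-set, and put $\gamma=\frac{d-1}{k-2}$. Let $z,z'\in H$ vanish at $i$. Conditioning on $1_S(i)$ and applying (4) with $N=k-1$ gives
$$E[z(S)z'(S);\,i\in S]=c\gamma\langle z,z'\rangle,\qquad E[z(S)z'(S);\,i\notin S]=c(1-\gamma)\langle z,z'\rangle.\tag{11}$$
The corresponding expectations of $z(S)^2z'(S)$ equal $\sum_jz_j^2z_j'$ times $c\gamma\frac{k+1-2d}{k-3}$ and $c(1-\gamma)\frac{k-1-2d}{k-3}$, respectively.

Define $q'\in H$ by $q'_i=0$ and $q_j'=q_j+\frac{q_i}{k-1}$ for $j\ne i$. Then $q(S)-q'(S)$ equals $\frac{k-d}{k-1}q_i$ if $i\in S$, and $-\frac d{k-1}q_i$ otherwise.

Let $\psi(S)=(1_S(i)-\gamma)\,z(S)$. The formulas above give $E\psi=E[\psi\,q(S)]=0$ for every $q\in H$. So $g=g_i^{\rm lin}-\psi/c$ is unbiased on the whole simplex.

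Since $E_p[\,\cdot\,]=E[\,\cdot\,(1+q(S)/b)]$, the same formulas give
$$E_p[1_S(i)\psi]=\frac{c\gamma(1-\gamma)}b\langle z,q\rangle,\qquad E_p\psi^2=c\gamma(1-\gamma)\sum_{j\ne i}W_jz_j^2,$$
where
$$W_j=1+\frac{k-2d}{(k-2)b}\Big(q_i+\frac{k-1}{k-3}q_j'\Big)=1+\frac{k-1}{k-3}\zeta_i+m\zeta_j,\qquad m=\frac{(k-1)^2}{(k-2)(k-3)}.$$
Since $\zeta_i>-1$, we have $W_j\le m(1+\zeta_i+\zeta_j)$. With $\chi=\gamma(1-\gamma)/c$, it follows that
$$\operatorname{Var}_pg\le v(p_i)-\chi\Big(2\langle z,q\rangle-m\sum_{j\ne i}(1+\zeta_i+\zeta_j)z_j^2\Big).$$
By Lagrange duality, the maximum of the bracket over zero-sum $z$ is $1/m$ times the minimum in the statement. Finally,
$$\frac\chi m=\Big(1-\frac2{(k-1)(k-2)}\Big)\frac{(d-1)(k-d-1)}{d(k-d)}\ge\frac{(d-1)(k-d-1)-1}{d(k-d)}=1-\frac{4\rho}k.$$
Apply Lemma 6. ∎

**Proposition 8.** Suppose $d<k/2$, $s\ge1$, $\rho\le k/20$ and $s\delta\le k/20$. Let $p\in\Delta_k$ and $\sigma>1$ satisfy $v(p_i)\le\sigma M$ for all $i$. If
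$$\frac{\delta\,\sigma^s}{\sigma-1}\le\frac k{20},$$
then $F_u(w^d,p)\le kM^s$.

*Proof.* The displayed hypothesis is used only in the last sentence. We have $k\ge20$ and $d\ge k/(4\rho)\ge5$. We may assume $p\ne U$.

*Step 1: $\alpha\le5\delta$.* Let $y=\frac{k-2d+1}{d(k-d)}\le\frac15$. The inequality $M_d\le M_{d-1}$ says $(1-\frac1{kb})^2\ge1-y$. So $\frac1{kb}\le\frac y{1+\sqrt{1-y}}\le\frac59y$. Since $k-2d+1\le2(k-2d)$,
$$\alpha\le\tfrac{20}{19}\cdot\tfrac59\cdot8\delta\le5\delta.$$
In particular, $\zeta_i\ge-1/(4s)$ and $\sum_i\zeta_i^+\le5\delta$.

*Step 2: the excess without the correction.* Put
$$x_i=\min(1+\zeta_i,\sigma)\ge \frac{v(p_i)}M,\qquad \Gamma=\sum_i\frac{\zeta_i^2}{1+\zeta_i},\qquad Y=\frac{s\Gamma}{5\delta}.$$
For $0<x\le\sigma$, convexity gives $x^s-1\le(x-1)_+\,\sigma^s/(\sigma-1)$. It also gives
$$x^s-1-s(x-1)\le s(x-1)(x^{s-1}-1)=s\,\frac{(x-1)^2}x\cdot\frac{x^s-x}{x-1}\le s\,\frac{(x-1)^2}x\cdot\frac{\sigma^s}{\sigma-1}.$$
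Sum each bound over $i$, using $\sum(x_i-1)\le0$ and $\sum(x_i-1)^2/x_i\le\Gamma$. This yields
$$\sum_ix_i^s\le k+\frac{5\delta\sigma^s}{\sigma-1}\min(1,Y).$$

*Step 3: the size of the correction.* Let $\omega_j=1/(1+\zeta_j)\in(0,4/3]$ and
$$G_i=\min_t\sum_{j\ne i}\omega_j(\zeta_j-t)^2\le\Gamma.$$
We have $\omega_i\omega_j(1+\zeta_i+\zeta_j)=1-(1-\omega_i)(1-\omega_j)\le4/3$. Lemma 7 and (10) therefore give
$$\frac{V_i}M\le x_i-\kappa_i,\qquad \kappa_i=\frac{3\omega_iG_i}{20\delta}.$$
Write $s\kappa_i=t_iY$, where $t_i=\frac34\omega_iG_i/\Gamma\in[0,1]$.

Put $P_{jl}=\omega_j\omega_l(\zeta_j-\zeta_l)^2$. From $\sum\omega_j=k+\Gamma$ and $\sum\omega_j\zeta_j=-\Gamma$ we get $\sum_{j<l}P_{jl}=k\Gamma$. The pairwise formula for a weighted variance gives
$$G_i=\frac{\sum_{j<l,\ j,l\ne i}P_{jl}}{\sum_{j\ne i}\omega_j}.$$
Hence
$$\sum_i\omega_iG_i\ge\sum_{j<l}P_{jl}\Big(1-\frac{\omega_j+\omega_l}{k+\Gamma}\Big)\ge\Big(k-\frac83\Big)\Gamma.$$
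So $\sum_it_i\ge\frac34k-2\ge0.65k$.

*Step 4: comparison.* Let $x_0=1-1/(4s)$. Then $x_i\ge x_0$ and $x_0^s\ge3/4$. The function $x\mapsto x^s-(x-\kappa_i)_+^s$ is nondecreasing, so
$$x_i^s-(V_i/M)^s\ge x_0^s-(x_0-\kappa_i)_+^s\ge\tfrac34(1-e^{-t_iY})\ge\tfrac34\,t_i\,(1-e^{-1})\min(1,Y).$$
Summing over $i$ and using Step 2,
$$\frac{F_u(w^d,p)}{M^s}\le k+\Big(\frac{5\delta\sigma^s}{\sigma-1}-0.3k\Big)\min(1,Y).$$
The displayed hypothesis makes the bracket negative. ∎

## 6. Proof of Theorem 2

**(a)** By (7), the constant of the linear estimator is $C_u\max_p\sum_iv(p_i)^s$. The second derivative of $(\pi(1-\pi))^s$ has the sign of $(u-1)(1-2\pi)^2-1$. So $v^s$ is concave on $[0,1]$ when
$$u\le u_0:=1+\min_{x\in\{0,1\}}(1-2\pi_d(x))^{-2}.\tag{12}$$
Here $u_0>2$ because $\pi_d(x)\in(0,1)$. For such $u$, Jensen's inequality shows that the maximum is $kM^s$. If $(u-1)\theta^2>1$, then $v^s$ is strictly convex near $1/k$, so the maximum exceeds $kM^s$.

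**(b)** If $d=k/2$, then $\rho=1$ and $V_i\le M$ by (10). The case $s\le1$ is covered by (a). Otherwise, apply Proposition 8 with $\sigma=\rho$, noting that $\rho\le\rho^s$ and $s\delta\le\rho^s$. Theorem 1 for the fixed channel $w^d$ supplies the estimator.

**(c)** Suppose $K_u^{\rm ni}=kM^s$, and take an invariant minimizer $w$. By (3), it uses only sizes in $\mathcal D$. By (6), $V_1\ge\rho_*M$ at some $p^x$. The other $V_i$ are positive, so $\rho_*^s<k$.

If $k/2\notin\mathcal D$, then $v_D'(1/k)>0$ for all $D\in\mathcal D$, so $\rho_*>1$. If $d\ge k/(e^\varepsilon+1)$, then $\pi_d(1/k)\le\frac12\le\pi_d(1)$, so $\max_x v_d(x)=\rho M$.

**(d)** Fix $\varepsilon$. By (5), uniformly in $x\in[0,1]$ and $D\in\mathcal D$,
$$v_D(x)=(2a+1)^2-(1-x)^2+O(1/k),\qquad M=4a(a+1)+O(1/k).\tag{13}$$
Both $\rho$ and $\rho_*$ equal $\cosh^2(\varepsilon/2)+O(1/k)$, so (c) gives the upper bound on $u_{\rm ni}$.

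For the lower bound, fix $\eta>0$ and take $u=\log k/\log\cosh(\varepsilon/2)-\eta$. For large $k$, we have $\rho^s\le(1-\eta')k$ with a fixed $\eta'>0$. The first four hypotheses of Proposition 8 also hold, and $\alpha$ and $\delta$ tend to positive constants. There are two cases.

*All $p_i\le2/3$.* By (13), we may take a constant $\sigma$ with $1<\sigma<\cosh^2(\varepsilon/2)$. Then $\sigma^s=o(k)$, and Proposition 8 applies.

*Some coordinate, say $p_1$, exceeds $2/3$.* Use Steps 2 and 3 of that proof with $\sigma=\rho$. Step 2 gives $\sum x_i^s\le6k$. For $i\ne1$, the sum defining $G_i$ includes the index $1$ and an index $l$ with $\zeta_1-\zeta_l\ge\alpha/3$. All weights are at least $1/(1+\alpha)$. So $\kappa_i\ge\kappa>0$, with $\kappa$ depending only on $\varepsilon$. Therefore, for large $k$,
$$F_u(w^d,p)/M^s\le\rho^s+6k\,e^{-s\kappa/\rho}\le k.$$

Both bounds are uniform in $p$, which proves (d). ∎

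## 7. Proof of Theorem 3

Put $\tau=\tanh(\varepsilon/2)=1/(2a+1)$, $T_D=1-2D/k$ and $r=\|q\|_2<1$. Then
$$b_D=\frac12\Big(\frac1\tau-T_D\Big),\qquad M_D=\Big(\frac{k-1}{k\tau}\Big)^2\Big[1-\tau^2+\frac{(T_D-\tau)^2}{1-T_D^2}\Big].\tag{14}$$

**Lemma 9.** Let $1\le D\le k/2$ and $|t|\,r\le1/(1+T_D)$. There is a probability measure on $D$-sets that integrates every polynomial of degree at most two in $1_S$ exactly as the signed density $1+tq(S)$ does, relative to the uniform measure.

*Proof.* Choose $D$ disjoint ordered pairs $(i_l,j_l)$ uniformly at random, and independent uniform signs $\sigma_l$. Let $S$ contain $i_l$ if $\sigma_l=1$ and $j_l$ otherwise. Let $S'$ consist of the unchosen members of the pairs. With $y_l=q_{i_l}-q_{j_l}$, we have
$$\sum_l y_l\sigma_l=q(S)-q(S'),\qquad \|y\|\le\sqrt2\,r.$$

Szarek's form of Khintchine's inequality [13] states that $E|\sum x_l\sigma_l|\ge\|x\|/\sqrt2$. By the Hahn–Banach theorem in $L^1$, there is a function $\phi(\sigma)$ with $E[\phi\,\sigma_l]=y_l$ for all $l$ and $|\phi|\le\sqrt2\|y\|\le2r$. Replace $\phi$ by its odd part. Then $\phi-\sum y_l\sigma_l$ is orthogonal to all polynomials of degree at most two in $\sigma$.

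Reweight the joint law by $1+t\frac{k-D}k\phi$. This is nonnegative because $2(k-D)/k=1+T_D$. Given the pairs, $1_S$ is affine in $\sigma$. So, for quadratic polynomials in $1_S$, we may replace $\phi$ by $q(S)-q(S')$. Finally, $E[q(S)-q(S')\mid S]=\frac k{k-D}\,q(S)$. ∎

**Lemma 10.** Let $(\lambda_D)$ be a probability vector on sizes $1\le D\le k/2$. Let numbers $t_D$ satisfy the bound in Lemma 9, and suppose
$$\sum_D\lambda_Dt_D=-2\tau,\qquad \sum_D\lambda_Dt_DT_D=0.$$
Then there is $w\in\mathcal W$ such that, for every $i$,
$$V_i(I_{w,p})=\sum_D\lambda_DM_D-\tfrac{k-1}k\,r^2.$$

*Proof.* Let $\mu_D$ be the measures from Lemma 9, and put $\nu=\sum_D(\lambda_D/c_D)\mu_D$. For $h,h'\in H$, equations (4) and (14) and the two constraints give
$$\sum_S\nu(S)h(S)h'(S)=\langle h,h'\rangle,\qquad \sum_S\nu(S)\,b_{|S|}\,h(S)=-\langle h,q\rangle.$$
Since $a+p(S)=b_{|S|}+q(S)$, it follows that
$$\sum_S\nu(S)(a+p(S))h(S)=0,\qquad \Sigma:=\sum_S\nu(S)(a+p(S))^2=\sum_D\lambda_D\frac{b_D^2}{c_D}-r^2.$$
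Set $w_S=\nu(S)(a+p(S))/\Sigma$. The vector $\sum_Sw_S(a+1_S)$ is orthogonal to $H$ and has inner product $1$ with $p$. So it is the all-ones vector, and $w\in\mathcal W$.

Moreover $I_{w,p}(h)=\|h\|^2/\Sigma$, so $V_i=\frac{k-1}k\Sigma$. Finally, $\frac{k-1}k\,b_D^2/c_D=M_D$. ∎

### Part (a)

The assumptions give $k\ge400$, $0.48\varepsilon\le\tau\le\min(\varepsilon/2,\,0.245)$ and $|\theta-\tau|\le2/k\le\varepsilon/100$. Hence
$$0.47\varepsilon\le\theta\le\min(0.51\varepsilon,\,1/4),\qquad \theta/\tau\le49/48.$$

At $r=0$, the channel $w^d$ has $V_i=M$. For $r>0$, put $x=3\tau r\le3/4$. Let $\eta$ be the least multiple of $2/k$ with $\eta\ge x\theta$. Then $2/k\le\eta\le x\theta+2/k\le\theta$.

In Lemma 10, use the two sizes with $T_D=\theta\pm\eta\in[0,1/2]$, with
$$\lambda_\pm=\frac{x(\theta\mp\eta)}{2\eta},\qquad t_\pm=\pm\frac2{3r}.$$
Their total weight is $x\theta/\eta\le1$. Put the remaining weight on $d$, with $t_d=0$. The hypotheses of Lemma 10 hold by direct substitution.

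By (14), and since $(\eta+2/k)^2/\eta\le\eta+6/k\le x\theta+8/k$,
$$\frac k{k-1}\Big(\sum_D\lambda_DM_D-M\Big)\le\frac{x\theta}\eta\cdot\frac43\cdot\frac{(\eta+2/k)^2}{\tau^2}\le12\theta^2r^2+\frac{32\theta r}{\tau k}\le\frac34r^2+\frac{33r}k.$$
So some channel satisfies, for all $i$,
$$V_i\le M+\tfrac{k-1}k\Big(\frac{33r}k-\frac{r^2}4\Big)\le M+\frac{1089}{k^2}.$$
This proves the bound on $K_u^{\rm int}$ for all $u$. It also gives $V_i\le M$ when $r\ge132/k$.

Now let $r<132/k$ and $s\le k/(80\varepsilon^2)$, and use $w^d$. Here
$$\alpha=\frac k{k-1}\cdot\frac{2\theta\tau}{1-\theta\tau}\le0.6\varepsilon^2,\qquad 4\delta\le1.2\varepsilon^2.$$
So $|\zeta_i|\le0.05$ and $s|\zeta_i|\le1$. Also $1-4\rho/k\ge4/5$. Lemma 7 gives
$$V_i\le M(1+\zeta_i)-q_i^2-\tfrac12\big(r^2-\tfrac k{k-1}q_i^2\big)\le M(1+\zeta_i)-\tfrac12r^2.$$
Use $1+y\le e^y$, then $e^y\le1+y+y^2$ for $|y|\le1$, and then (10):
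$$\frac{F_u(w^d,p)}{M^s}\le e^{-sr^2/(2M)}(k+s^2\alpha^2r^2)\le k\exp\Big(\frac{sr^2}M\Big(\frac{4\delta s}k-\frac12\Big)\Big)\le k.$$
Thus $\min_wF_u(w,p)\le kM^s$ for every $p$, which proves (a).

### Part (b)

We first show that $w^d$ minimizes $F_u(\cdot,p^x)$ for $x$ near $1/k$. By convexity, it suffices to minimize over the polytope $\mathcal W_1$ of channels invariant under permutations fixing $1$.

The only member of $\mathcal W_1$ supported on $d$-sets is $w^d$. Indeed, the constraints of $\mathcal W$ determine both the total weight and the weight of the sets containing $1$.

At $(w^d,U)$ the information is a multiple of the identity. So the derivative of $F_u$ in the direction $w-w^d$ is a positive multiple of $\operatorname{tr}I_{w^d,U}-\operatorname{tr}I_{w,U}$. By (2), it is positive for every vertex $w\ne w^d$ of $\mathcal W_1$. These finitely many strict inequalities persist for $x$ near $1/k$, and convexity proves the claim.

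Now let $y=x-1/k$, so that $r^2=\frac k{k-1}y^2$. By (11), the information $I_{w^d,p^x}$ is scalar on $\{h\in H:h_1=0\}$. Its remaining eigenvector is $h^\circ$. Taking the trace of the inverse gives
$$\sum_iV_i=\frac k{k-1}v(x)+(k-2)\frac bc\Big[\frac\gamma{b+\frac{k-d}{k-1}y}+\frac{1-\gamma}{b-\frac d{k-1}y}\Big]^{-1}.$$
Expand in $y$, with $\beta=d/k$. The linear terms cancel, and
$$\sum_iV_i=kM-\Big(1+(k-2)\frac{\gamma(1-\gamma)}{\beta(1-\beta)}\Big)r^2+O(r^3)\ge kM-(k-1)r^2+O(r^3),$$
because $0\le\gamma\le\beta\le\frac12$.

Since $V_1=v(x)$ and the other $V_i$ are equal, we also have $V_i/M=1+\zeta_i+O(r^2)$. Taylor expansion and $\alpha^2M=4\delta$ give
$$\frac{F_u(w^d,p^x)}{M^s}\ge k+\frac{sr^2}M\big[(u-2)\delta-(k-1)\big]+O(r^3).$$
If $u>2+(k-1)/\delta$, this exceeds $k$ for small $r>0$.

In the range of (a), $\delta\ge\theta^2\ge0.22\varepsilon^2$, which gives the bound $5k/\varepsilon^2$. ∎

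## 8. Proof of Theorem 4

Since $k^{1/s}\to1$, we may replace $F_u^{1/s}$ by $\max_iV_i$. For $w^d$, Lemma 6, (6) and (13) give the limit $(2a+1)^2=\coth^2(\varepsilon/2)$. Put
$$B=\Big(a+\tfrac12+\sqrt{a(a+1)}\Big)^2=\tfrac14\coth^2(\varepsilon/4)<(2a+1)^2.$$

*Non-interactive protocols.* Take $y=1/2$ in (5), and write $z=D/(k-D)$. By Cauchy–Schwarz,
$$\Big(\frac k{k-1}\Big)^2v_D(x)=\Big(a+\tfrac12+(a+1)z\Big)\Big(a+\tfrac12+\frac az\Big)\ge B.$$
By (6), $\liminf(K_u^{\rm ni})^{1/s}\ge B$.

For $D=\lfloor k/(e^{\varepsilon/2}+1)\rfloor$, formula (5) gives $v_D(x)\to B-(x-\frac12)^2$ uniformly in $x$. This matches the lower bound. (The ratio $1/(e^{\varepsilon/2}+1)$ is the one used in basic RAPPOR [14].)

*Interactive protocols.* Given $p$, let $i_1,i_2$ index its two largest coordinates. Let $w'$ put weight $1/(3a+1)$ on each of $\{i_1\}$, $\{i_2\}$ and $[k]\setminus\{i_1,i_2\}$. Under $w'$, the function $(3a+1)1\{S=\{i\}\}-a$ is unbiased for $p_i$ when $i\in\{i_1,i_2\}$. Its variance is at most $B'=(3a+1)^2/4<B$.

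Use the channel $(1-\eta)w^D+\eta w'$, with $D$ as above. By concavity of $1/V_i$, the two largest coordinates satisfy
$$\frac1{V_i}\ge\frac{1-\eta}{B+o(1)}+\frac\eta{B'}.$$
Every other coordinate has $p_i\le1/3$, and so $V_i\le(B-\frac1{36}+o(1))/(1-\eta)$. For a small fixed $\eta>0$, all $V_i$ are below $B$ by a fixed margin, uniformly in $p$. ∎

## 9. Scope

As in [3], the limit $n\to\infty$ is taken with $k,\varepsilon,u$ fixed. Statements with $k\to\infty$ concern the resulting constants. Above the thresholds, Theorem 1 gives the constants as finite-dimensional optimization problems, not in closed form. The order of $u_{\rm int}$ for $\varepsilon>1/2$ is not determined here.
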